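# Nonperturbative Solution of the Multicritical $c=1$ Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-plaquette $c=1$ matrix model at every order of multicriticality $n\ge2$, even or odd. We prove that the ground state energy, the singlet spectrum and the singlet partition function have a double scaling limit which depends on the potential only through $n$. The limit is given exactly by the spectrum of the $x^{2n}$ oscillator. It has a gap, and its ground state energy is analytic in the cosmological constant. We derive the expansion to all genera on both sides of the critical point. The higher genus terms correct those proposed by Itoyama and Koike, and the mismatch in scaling which they found disappears.

---

The $c=1$ matrix model at a quadratic maximum of the potential has been solved to all genera since 1990 [1,2,3]. Much less is known at a maximum of order $2n$ with $n\ge2$. The planar exponent and the WKB power counting go back to [1,2]. Itoyama and Koike [4], applying the method of [5], proposed for odd $n$ a nonperturbative density of states whose higher genus terms are those of $n=1$. They left even $n$ open, and found that the sphere and the higher genera require different continuum limits. In this letter we construct the scaling limit for all $n\ge2$ directly from finite $N$, evaluate it exactly, and expand it to all genera. We compare the result with [4] at the end.

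Several ingredients are known. Potentials which fall faster than $-y^2$ have families of self-adjoint extensions with discrete spectrum, and these have been applied to two-dimensional gravity [6]. Here we find that the cosmological constant selects the extension. Mariño and Putrov [7] obtained the $1/N$ expansion of matrix quantum mechanics from a difference equation. We use an equation of the same kind, and we also fix the periodic function which it leaves free. Trace formulas at a degenerate maximum were studied in [8]. We borrow the phase integral method [9], the imaginary frequency integral of Casimir energy calculations [10], and results of Sibuya and Voros on the anharmonic oscillator [11,12,13], stated where they are used.

The one-particle hamiltonian is
$$
\hat h=-\frac{2\lambda}{N^2}\frac{d^2}{d\chi^2}-\frac2\lambda W(\chi),\qquad W(\chi)=w\chi^{2n}+O(\chi^{2n+1}),\quad w>0,\quad n\ge2 . \tag{1}
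$$
Here $W$ is any smooth $2\pi$-periodic function which is positive away from $\chi=0$ mod $2\pi$. It need not be even. The choice of [4] is $W=(1-\cos\chi)^n$. After multiplication by $\prod_{i<j}\sin\frac12(\chi_i-\chi_j)$, the gauge invariant states of the $U(N)$ one-plaquette model become states of $N$ free fermions [14] with
$$
\psi(\chi+2\pi)=(-1)^{N-1}\psi(\chi). \tag{2}
$$
We drop an additive constant and take $H=N\sum_i\hat h_i$, with ground state energy $E^{gr}$.

Put $g=N/\lambda$, $\ell=(wg^2)^{-1/(2n+2)}$ and $y=\chi/\ell$. Then
$$
N\hat h=\varepsilon_N\left(-\partial_y^2-V_N\right),\qquad V_N(y)=g^2\ell^2W(\ell y),\qquad \varepsilon_N=2w^{\frac1{n+1}}g^{-\frac{n-1}{n+1}} . \tag{3}
$$
We denote the eigenvalues of $-\partial_y^2-V_N$ by $E_1\le E_2\le\cdots$, and integrals over a period by $\oint$. We also set
$$
\sigma=\frac{n+1}{2n}\in(\tfrac12,1),\qquad p=\frac1\sigma,\qquad \theta=\frac{\pi}{n+1}.
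$$

The planar limit identifies the scaling variable. Phase space contains $\pi^{-1}\oint\sqrt{V_N}\,dy$ states below the top of the barrier, so the excess number of fermions is
$$
t_N=N-\frac1\pi\oint\sqrt{V_N}\,dy=N\Big(1-\frac{\lambda_c}{\lambda}\Big),\qquad \lambda_c=\frac1\pi\oint\sqrt W\,d\chi . \tag{4}
$$
Near the top, the same counting gives $|t_N|\propto|E|^\sigma$ for the Fermi level $E$. The singular part of the energy is then proportional to $|t_N|^{p+1}$, which is the known exponent $\gamma_{str}=-(n-1)/(n+1)$.

We therefore let $N\to\infty$ with $t_N\to t\in\mathbb R$. We shall prove that
$$
\boxed{\;E^{gr}=-\frac{4N^2}{3\pi\lambda^2}\oint W^{3/2}d\chi-\frac1{12\pi}\oint\frac{W''}{\sqrt W}\,d\chi+\varepsilon_N\big[F(t)+o(1)\big]\;} \tag{5}
$$
with a function $F$ which depends only on $n$. It is given exactly in (28), and its genus expansion in (38). The spectrum and the density of states are given in (29) and (30).

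The proof of (5) uses only two properties of the potential. The first is that $V_N\to V=y^{2n}$ locally uniformly, with its derivatives. The second is that, for $|y|\le\pi/\ell$ and with $r=|y|$,
$$
V_N\ge c\,r^{2n},\qquad |V_N^{(k)}|\le C\,r^{2n-k}\quad(0\le k\le4). \tag{6}
$$
The positive constants $c,C$, and those implied by $O(\cdot)$, never depend on $N$.

The proof therefore covers all relevant perturbations of the critical point as well. Add $\sum_{k=0}^{2n-2}s_k(\ell^{-1}\sin\ell y)^k$ to $V_N$, so that $V=y^{2n}+\sum s_ky^k$, and choose the zero of energy $s_0$ so that $V>0$. Then (6) holds for large $N$ with $r=1+|y|$. Eq. (5) follows with the perturbed $W$, with $t_N$ defined by the first equality in (4), and with $F$ depending also on the $s_k$.

We begin with the wave functions. Let $Q=E+V_N$, so that $\psi''+Q\psi=0$. Given a nonvanishing function $q(y)$, define $v_1,v_2$ by
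$$
\psi=q^{-1/2}(v_1+v_2),\qquad \psi'=(q^{-1/2})'(v_1+v_2)+iq^{1/2}(v_2-v_1).
$$
The equation becomes
$$
v'=\left[\begin{pmatrix}-iq&0\\0&iq\end{pmatrix}+\frac{i\mathcal R}{2q}\begin{pmatrix}-1&-1\\1&1\end{pmatrix}\right]v,\qquad \mathcal R=Q-q^2+q^{1/2}(q^{-1/2})'' .
$$
Consider an interval on which $\int|\mathcal R/q|\le C$, and suppose that $\operatorname{Im}\int q\ge-C$ on each of its subintervals. Once the factor $e^{-i\int q}$ is removed, the diagonal evolution is bounded. Gronwall's inequality then gives the transfer matrix
$$
e^{-i\int q}\left[\operatorname{diag}\big(1,e^{2i\int q}\big)+O\Big(\int|\mathcal R/q|\Big)\right]. \tag{7}
$$

Let $\Delta_N(E)$ be the trace of the transfer matrix over one period. By (2) and the theory of Hill's equation [15],
$$
\mathcal D_N(E)=\Delta_N(E)+2(-1)^N
$$
is an entire function of order $\frac12$ whose zeros, with multiplicity, are the $E_k$. We need it both for large and for bounded $E$.

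First let $\operatorname{Im}E\ge0$ and $|E|\ge E_*$, where $E_*$ is a large constant. Assume that either $\arg E\le3\pi/4$ or $|E|\ge2\max V_N$, and take $0\le\arg Q\le\pi$. With $\varrho=|E|^{1/2n}+|y|$, eq. (6) gives $c\varrho^{2n}\le|Q|\le C\varrho^{2n}$ and $|Q^{(k)}/Q|\le C\varrho^{-k}$ for $k\le4$. Choose
$$
q=Q^{1/2}(1+\eta/2),\qquad \eta=Q^{-3/4}(Q^{-1/4})'' .
$$
Since $\eta^{(k)}=O(\varrho^{-2n-2-k})$ for $k\le2$, both $q^2-Q$ and $q^{1/2}(q^{-1/2})''$ equal $Q\eta+O(\varrho^{-2n-4})$. Hence
$$
\oint|\mathcal R/q|=O(|E|^{-3\sigma}),\qquad \oint|q-Q^{1/2}|=O(|E|^{-\sigma}).
$$
As $\operatorname{Im}Q^{1/2}\ge0$, eq. (7) applies. Partial integration gives $\oint q=I_N'(E)$, where
$$
I_N(E)=\oint\Big(\frac23Q^{3/2}+\frac{Q''}{24\,Q^{1/2}}\Big)dy . \tag{8}
$$
The change of variables from $(\psi,\psi')$ to $v$ is periodic and preserves the trace, so
$$
\Delta_N=e^{-iI_N'}\big(1+O(|E|^{-3\sigma})\big)+e^{iI_N'} . \tag{9}
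$$
If also $\arg E\ge\pi/4$, the region $|y|\le1$ ensures $\operatorname{Im}I_N'\ge c|E|^{1/2}$. For a suitable branch of the logarithm we then have
$$
\log\mathcal D_N(E)=-iI_N'(E)+O(|E|^{-3\sigma}). \tag{10}
$$

Next let $E$ range over a bounded subset of $\mathbb C$. On the arc $|y|\ge Y\ge1$ of the circle take $q=\sqrt{V_N}$. There $|\mathcal R/q|\le C|y|^{-n}$, which is integrable because $n\ge2$. By (7) and (4), the transfer matrix across this arc is
$$
\operatorname{diag}(e^{-is},e^{is})+O(Y^{1-n}),\qquad s=\pi(N-t_N)-\int_{-Y}^Y\sqrt{V_N}\,dy .
$$
As $N\to\infty$, the matrix taking $v(-Y)$ to $v(Y)$ through $y=0$ tends to the corresponding matrix $M(Y)$ for $V$. The same estimate, applied to $V$, shows that $M(Y)$ is bounded in $Y$ and that
$$
A(E)=\lim_{Y\to\infty}e^{i\int_{-Y}^Y\sqrt V}M_{11}(Y)
$$
exists locally uniformly. This entire function is the inverse of the transmission amplitude. By conjugation, $M_{22}$ gives $A^*(E)\equiv\overline{A(\bar E)}$. Letting $N\to\infty$ and then $Y\to\infty$, we obtain
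$$
(-1)^N\mathcal D_N(E)\ \longrightarrow\ \mathcal D(E)=e^{i\pi t}A(E)+e^{-i\pi t}A^*(E)+2 \tag{11}
$$
locally uniformly. By (10), $\mathcal D$ does not vanish identically.

The sign in (2) has cancelled the phase $e^{i\pi N}$ collected around the circle. In the limit, a wave leaving at $y=+\infty$ returns at $y=-\infty$ with the phase $-e^{-i\pi t}$. Thus $t$ fixes the boundary condition at infinity, and no further parameter appears.

We now express the energy as a dispersion integral. Take the branch of $\log\mathcal D_N$ in the upper half plane which is real for $E\to-\infty$. On the real axis its imaginary part is $-\pi\,\#\{k:E_k<E\}$. For real $\mu$, integrate it around the quarter disc with corners $\mu-R$, $\mu$ and $\mu+iR$.

At fixed $N$ and large $R$, eq. (10) holds on the whole arc. It holds with the chosen branch, because $-iI_N'(\mu-R)$ is real. The quantity $-iI_N(\mu-R)$ is real too, and the error on the arc is $O(R^{1-3\sigma})$. The imaginary part of Cauchy's theorem therefore reads
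$$
\pi\sum_k(\mu-E_k)_+=\lim_{R\to\infty}\left[\int_0^R\log|\mathcal D_N(\mu+i\omega)|\,d\omega+\operatorname{Re}I_N(\mu+iR)\right], \tag{12}
$$
where $x_+=\max(x,0)$. By (10), the $R$-derivative of the bracket is $O(R^{-3\sigma})$ for $R\ge\max(E_*,|\mu|)$. Since $3\sigma>1$, the limit in (12) is uniform in $N$.

Define the concave function
$$
G_N(\mu)=N\mu-\sum_k(\mu-E_k)_++\frac{I_N(0)}\pi,\qquad\text{for which}\qquad \max_\mu G_N=\sum_{k\le N}E_k+\frac{I_N(0)}\pi . \tag{13}
$$
For $\operatorname{Im}E>0$, the integrand of $I_N(E)-I_N(0)-E\oint\sqrt{V_N}$ is $O((1+|y|)^{-n})$ by (6). By dominated convergence this combination tends to
$$
J(E)=\int_{\mathbb R}\Big[\tfrac23\big((E+V)^{3/2}-V^{3/2}\big)-EV^{1/2}+\tfrac{V''}{24}\big((E+V)^{-1/2}-V^{-1/2}\big)\Big]dy . \tag{14}
$$
The integral in (12) also converges at fixed $R$. Indeed, by (11) and Hurwitz's theorem we may factor out the finitely many zeros near $\mu$, and $\int_0^R\log|\mu+i\omega-E_k|\,d\omega$ is continuous in $E_k$. Uniformity allows the two limits to be exchanged, and
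$$
G_N(\mu)\to G(\mu;t)=t\mu-\frac1\pi\lim_{R\to\infty}\left[\int_0^R\log|\mathcal D(\mu+i\omega)|\,d\omega+\operatorname{Re}J(\mu+iR)\right]. \tag{15}
$$
By concavity the convergence is locally uniform.

We must still show that the maximum does not escape to infinity. Near a point where $\mathcal D\ne0$, the function $G_N$ is linear for large $N$. Its slope is the integer $N-\#\{k:E_k<\mu\}$, which is therefore eventually constant. Hence the slope of $G$ drops at each zero of $\mathcal D$ by the multiplicity of that zero.

These zeros are unbounded in both directions. To see this, take a fixed smooth bump function $\phi$. For all large $N$, the trial functions $e^{iky}\phi(y)$ and $\phi(y-y_0)$ give levels within $O(k)$ of $k^2$ and within $O(y_0^{2n-1})$ of $-V(y_0)$, for any large $k$ and $y_0$.

It follows that $G\to-\infty$ as $\mu\to\pm\infty$, that $E_{N+j}$ converges for each fixed integer $j$, and that
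$$
\max_\mu G_N\ \longrightarrow\ F(t)\equiv\max_\mu G(\mu;t). \tag{16}
$$
The two integrals in (5) make up $-\varepsilon_NI_N(0)/\pi$, so (5) is proved.

The singlet partition function converges too. By (10) and Cauchy's estimate,
$$
\sum_k\frac{R}{R^2+E_k^2}=-\operatorname{Im}\frac{\mathcal D_N'}{\mathcal D_N}(iR)\le|I_N''(iR)|+CR^{-1-3\sigma}\le CR^{\sigma-1}
$$
for large $R$. Hence at most $CR^\sigma$ levels lie in $[-R,R]$. For every $\beta>0$, the products in
$$
\operatorname{Tr}e^{-\beta(H-E^{gr})/\varepsilon_N}=\int_{|\xi|=1}\frac{d\xi}{2\pi i\xi}\prod_{k>N}\big(1+\xi e^{-\beta E_k}\big)\prod_{k\le N}\big(1+\xi^{-1}e^{\beta E_k}\big) \tag{17}
$$
thus converge uniformly in $N$, and the limit may be taken level by level.

We turn to the exact evaluation of the limit, and from now on $V=y^{2n}$. Let $z_0<z_1<\cdots$ be the eigenvalues of $-d^2/dx^2+x^{2n}$ on the line. They grow like $k^{p}$. Sibuya [11] showed that $u''=(x^{2n}+z)u$ has a solution $u(x,z)$, entire in both variables, with the differentiable asymptotics
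$$
u\sim x^{-n/2}e^{-x^{n+1}/(n+1)}\qquad (x\to\infty,\ |\arg x|<3\theta/2).
$$
The functions $u(0,z)$ and $u'(0,z)$ have order $\sigma<1$. They are therefore canonical products, with zeros at $-z_k$ for odd and even $k$ respectively. Moreover $u(0,0)>0>u'(0,0)$, since $u(x,0)$ is positive and convex.

The function $f(y)=e^{-in\theta/4}u(e^{-i\theta/2}y,-e^{i\theta}E)$ solves $f''+(y^{2n}+E)f=0$. It is the outgoing wave, $f\sim y^{-n/2}e^{iy^{n+1}/(n+1)}$ as $y\to+\infty$. Put $A_+=-if'(0)$ and $A_-=f(0)$. Then
$$
A_\pm(E)=C_\pm\,e^{\pm in\theta/4}\prod_{(-1)^k=\pm1}\Big(1-\frac{e^{i\theta}E}{z_k}\Big),\qquad C_\pm>0 . \tag{18}
$$
For real $E$, the definition of $A$ says that $f(-y)-A\bar f(y)$ is a multiple of $f(y)$. The Wronskian of $\bar f$ and $f$ is $2i$. Evaluating Wronskians at $y=0$, we get
$$
A=A_+A_-,\qquad A_+A_-^*+A_+^*A_-=2 . \tag{19}
$$
The second identity is Voros's functional relation [12]. At $E=0$ it gives $C_+C_-=1/\sin(\theta/2)$. Hence $A$ is the spectral determinant of the oscillator at a rotated argument:
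$$
A(E)=D(-e^{i\theta}E),\qquad D(z)=\frac1{\sin(\theta/2)}\prod_{k\ge0}\Big(1+\frac z{z_k}\Big). \tag{20}
$$

For real $E$ write $A_\pm=|A_\pm|e^{-i\pi\nu_\pm/2}$, where
$$
\nu_\pm(E)=\mp\frac n{2n+2}-\frac2\pi\sum_{(-1)^k=\pm1}\operatorname{Arg}\Big(1-\frac{e^{i\theta}E}{z_k}\Big),\qquad \nu=\frac{\nu_++\nu_-}2 . \tag{21}
$$
Each term contributes positively to $\nu_\pm'$. From (19), and by continuity from $E=0$,
$$
|A|\cos\tfrac\pi2(\nu_--\nu_+)=1,\qquad |\nu_--\nu_+|<1 . \tag{22}
$$
Eq. (19) also factorizes (11):
$$
\mathcal D=e^{i\pi t}A\prod_\pm\big(1+e^{-i\pi t}S_\pm\big),\qquad S_\pm=A_\pm^*/A_\pm=e^{i\pi\nu_\pm}. \tag{23}
$$
At $E=\mu+i\omega$ with $\omega\ge0$, the $k$-th factor of $|S_\pm|^2$ is $1-4\omega z_k\sin\theta/|E-e^{-i\theta}z_k|^2$. Therefore
$$
\log|S_\pm|\le-2\omega\sin\theta\sum_{(-1)^k=\pm1}\frac{z_k}{(|E|+z_k)^2}\le-c\,\omega\,(1+|E|)^{\sigma-1}. \tag{24}
$$

We also need Voros's expansion ([12]; see eqs. (2) and (5) of [13]). It states that
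$$
\log D(z)\sim\sum_{m\ge0}a_mz^{(1-2m)\sigma}
$$
in closed subsectors of $|\arg z|<\pi$, with no constant term. The coefficients are the WKB integrals $a_m=\int_{\mathbb R}P_m\,dx$, with $|x|^n$ subtracted for $m=0$. Here $P=\sum\hbar^{2m}P_m$ is the formal solution of $P^2=1+x^{2n}-\hbar^2P^{1/2}(P^{-1/2})''$ with $P_0>0$. The integrals are Beta functions (compare [16]):
$$
a_m=\frac{K_m}{\sqrt\pi}\,\Gamma\Big(1-\frac{2m-1}{2n}\Big)\Gamma\big((2m-1)\sigma\big),
$$
$$
K_0=-1,\qquad K_1=\frac{2n-1}{12},\qquad K_2=-\frac{(2n-1)(2n-3)(4n+3)}{1440},\quad\dots
$$
Since $\sigma(\pi-\theta)=\pi/2$, eq. (20) gives
$$
\log A(E)\sim-i\sum_{m\ge0}(-1)^ma_mE^{(1-2m)\sigma},\qquad -\theta<\arg E<2\pi-\theta . \tag{25}
$$
In particular $\nu=-\pi^{-1}\operatorname{Im}\log A$ and $\nu_\pm$ are increasing bijections of $\mathbb R$. We call their inverses $e(t)$ and $e_\pm(t)$.

Rescaling $y$ in (14) gives $J=\frac{a_0}{1+\sigma}E^{1+\sigma}-\frac{a_1}{1-\sigma}E^{1-\sigma}$. Thus $\log A+iJ'=O(|E|^{-3\sigma})$ at infinity in the closed upper half plane, and we may define
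$$
\Omega(\mu)=\frac1\pi\operatorname{Re}J(\mu+i0)+\frac1\pi\int_0^\infty\operatorname{Re}\,[\log A+iJ'](\mu+i\omega)\,d\omega . \tag{26}
$$
Inserting (23) in (15), we find
$$
G(\mu;t)=t\mu-\Omega(\mu)-\frac1\pi\sum_\pm\int_0^\infty\log\big|1+e^{-i\pi t}S_\pm(\mu+i\omega)\big|\,d\omega . \tag{27}
$$
On analytic functions of $\mu+i\omega$ we have $\partial_\mu=-i\partial_\omega$. This gives $\Omega'=\nu$ and, away from the zeros of $\mathcal D$,
$$
\partial_\mu G=t-\nu(\mu)+\frac1\pi\sum_\pm\operatorname{Arg}\big(1+e^{i\pi(\nu_\pm(\mu)-t)}\big).
$$
At $\mu=e(t)$ the numbers $\nu_\pm-t$ are opposite, and by (22) they are smaller than $\frac12$ in modulus. So $\mathcal D\neq0$ and $\partial_\mu G=0$ there. By concavity this point is a maximum, and
$$
\boxed{\;F(t)=t\,e(t)-\Omega(e(t))-\frac1\pi\sum_\pm\int_0^\infty\log\big|1+e^{-i\pi t}S_\pm(e(t)+i\omega)\big|\,d\omega\;} \tag{28}
$$
The first two terms are the Legendre transform familiar from $n=1$. The last term comes from the discreteness of the spectrum.

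The function $F$ is real analytic on all of $\mathbb R$. Indeed $e$ and $\Omega$ are analytic, and $1+e^{-i\pi t}S_\pm$ has positive real part on the closed path of integration. By (24) the integrals converge uniformly for nearby complex values of $t$. The planar singularity at $t=0$ is thus smoothed out.

Since the slope of $G$ vanishes at $e(t)$, exactly $N$ levels lie below $e(t)$ for large $N$. By (23), the limiting levels are
$$
\text{occupied: } e_\pm(t-1-2j),\qquad \text{empty: } e_\pm(t+1+2j),\qquad j=0,1,2,\dots \tag{29}
$$
The gap $\min_\pm e_\pm(t+1)-\max_\pm e_\pm(t-1)$ is positive for every $t$. Averaging the levels over one period in $t$, we obtain the exact density of states
$$
\rho(E)=\nu'(E)=\frac1\pi\sum_{k\ge0}\frac{z_k\sin\theta}{(E-z_k\cos\theta)^2+z_k^2\sin^2\theta}. \tag{30}
$$

Moreover $G(\mu;t+1)=G(\mu;t-1)+2\mu$ by (27). The maximum therefore moves past the two lowest empty levels at $t-1$, which by (22) are $e_\pm(t)$. This gives the exact difference equation
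$$
F(t+1)-F(t-1)=e_+(t)+e_-(t). \tag{31}
$$

We can now derive the genus expansion. To treat both sides of the critical point together, set
$$
(\varphi,\delta,d)=\Big(\frac\pi2,\,0,\,2\Big)\ \text{ for } t,E\to+\infty,\qquad (\varphi,\delta,d)=\Big(\frac\pi{2n},\,\frac12,\,1\Big)\ \text{ for } t,E\to-\infty .
$$
Eq. (25) holds in a sector and may be differentiated. Its imaginary part gives
$$
|\nu|\sim\sum_{m\ge0}b_m|E|^{(1-2m)\sigma},\qquad \rho\sim\sigma\sum_{m\ge0}(1-2m)\,b_m|E|^{(1-2m)\sigma-1},\qquad b_m=\frac{a_m}\pi\sin\big((1-2m)\varphi\big). \tag{32}
$$
Lagrange inversion yields
$$
|e(t)|\sim b_0^{-p}\sum_{h\ge0}\alpha_h|t|^{p-2h},\qquad \alpha_h=\frac p{p-2h}\,[\xi^h]\Big(1+\sum_{m\ge1}b_mb_0^{2m-1}\xi^m\Big)^{2h-p}, \tag{33}
$$
where $[\xi^h]$ extracts the coefficient of $\xi^h$.

The real part of (25) vanishes to all orders for $E\to+\infty$. For $E\to-\infty$ it equals $a_0\cos(\pi/2n)|E|^\sigma+o(1)$. By (20), $|A|>1$ for all $E\le0$, so $\nu_--\nu_+$ stays positive there. Eq. (22) then gives
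$$
\nu_\pm=\nu\mp\delta+O(|E|^{-\infty}),\qquad e_\pm(t)=e(t\pm\delta)+O(|t|^{-\infty}). \tag{34}
$$
In the sectors of half-angle $\theta/2$ about the real axis, the functions $\nu_\pm$ are analytic and satisfy
$$
|\nu_\pm''|\le C\sum_k(|E|+z_k)^{-2}\le C|E|^{\sigma-2}. \tag{35}
$$
A rapidly decreasing function with bounded second derivative has a rapidly decreasing first derivative. Hence $\nu_\pm'=\nu'+O(|E|^{-\infty})$ on the real axis.

By (34), eq. (31) has the formal solution
$$
\hat F=\frac{\cosh(\delta\,\partial_t)}{\sinh\partial_t}\,e=\frac{d}{2\sinh(d\,\partial_t/2)}\,e=\partial_t^{-1}e-\frac{d^2}{24}\,e'+\cdots, \tag{36}
$$
where $\partial_t^{-1}$ integrates (33) term by term, with no constant. The difference equation would allow $F$ to differ from $\hat F$ by a periodic function. We use (28) to exclude this.

By (26), $\Omega(\mu)=\pi^{-1}\operatorname{Re}J(\mu+i0)+O(|\mu|^{1-3\sigma})$. So $te-\Omega(e)$ is a combination of $|t|^{p+1}$ and $|t|^{p-1}$, up to $o(1)$. Its derivative is $e(t)$, and it therefore equals $\partial_t^{-1}e+o(1)$.

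In the last term of (28), put $\mu=e(t)$ and $\omega_0=|\mu|^{1-\sigma}\log^2|\mu|$. The range $\omega>\omega_0$ contributes $O(|\mu|^{-\infty})$ by (24). For $\omega\le\omega_0$, eqs. (34) and (35) give
$$
\nu_\pm(\mu+i\omega)-t=\mp\delta+i\omega\,\nu'(\mu)+O(\omega_0^2|\mu|^{\sigma-2}).
$$
Since $\delta\le\frac12$, the argument of the logarithm stays away from zero. The error in the integral is thus $O(|\mu|^{1-2\sigma}\log^6|\mu|)$, which tends to zero because $\sigma>\frac12$. Using
$$
\int_0^\infty\log|1+e^{\pm i\pi\delta-s}|\,ds=\pi^2\Big(\frac1{12}-\frac{\delta^2}4\Big)=\frac{\pi^2d^2}{48}
$$
and $e'=1/\nu'$, we obtain
$$
F=\partial_t^{-1}e-\frac{d^2}{24}\,e'+o(1). \tag{37}
$$

Now subtract from $F$ the terms of $\hat F$ through order $|t|^{p+1-2h}$, with $h\ge1$. By (37) the remainder tends to zero. By (31) and (34), its change over a step of length two is $O(|t|^{p-2h-2})$. Summing these changes out to infinity bounds the remainder by $O(|t|^{p-2h-1})$. Expanding (36) in Bernoulli polynomials, we have proved
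$$
\boxed{\;F(t)\sim b_0^{-p}\sum_{h\ge0}F_h\,|t|^{p+1-2h},\qquad F_h=\frac1{p+1-2h}\sum_{k=0}^hd^{2k}B_{2k}(\tfrac12)\binom{p-2h+2k}{2k}\alpha_{h-k}\;} \tag{38}
$$
The sphere and torus coefficients are
$$
F_0=\frac{n+1}{3n+1},\qquad F_1=\frac{2n}{n+1}\left[\frac{(2n-1)\sin^2\varphi}{6\pi(n-1)\sin(\pi/n)}-\frac{d^2}{24}\right].
$$

The terms beyond all orders are fixed as well, and are equally independent of $W$. For example, (22) and (25) give the tunneling correction at the Fermi level $E=e(t)$:
$$
\nu_--\nu_+=1-\frac2\pi\,e^{-\pi|t|\cot(\pi/2n)}\big(1+o(1)\big),\qquad t\to-\infty .
$$

We close with the comparison with [4]. Let $\mu_0$ be the eigenvalue of $\hat h$, so that $N\mu_0=\varepsilon_NE$. The density in the normalization of [4] is $\rho(E)/\varepsilon_N$. By (32), its genus $m$ term is proportional to
$$
\varepsilon_N^{(2m-1)\sigma}\,|N\mu_0|^{-1-(2m-1)\sigma}.
$$
The term given in [4] is a constant times $(N\mu_0)^{-2m}$. The two forms agree only at $n=1$.

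The discrepancy can also be checked in the limit taken in [4], where $N\mu_0$ is held fixed. For $N\mu_0>0$ we then have $E\to+\infty$, and (9), which is uniform in $N$, gives $\Delta_N=2\cos\oint\sqrt Q\,dy+o(1)$. The levels obey the planar quantization condition with vanishing error. Terms $(N\mu_0)^{-2m}$ in the density would add a nonconstant phase of order one, so they cannot be present.

The series of [4] comes from a logarithm in the WKB phase. To first order in $\mu_0$, the coefficient of that logarithm is proportional to the residue of $W^{-1/2}$ at $\chi=0$. For $W=(1-\cos\chi)^n$ the residue vanishes exactly when $n$ is even, which explains the difference between odd and even orders noticed there. For $n\ge2$ it depends on subleading Taylor coefficients of $W$, and by (5) and (11) these drop out of the scaling limit.

Finally, let $\lambda-\lambda_c\propto a^2$, with $a$ the lattice spacing. By (5) and (38), the genus $h$ contribution to $E^{gr}$ is proportional to
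$$
a^{2\frac{n-1}{n+1}}\,(Na^2)^{2-2h}.
$$
The single string coupling $\kappa\sim1/(Na^2)$ thus governs every genus, including the sphere. The common prefactor is of the order of $\varepsilon_N$, the unit of all excitation energies in (17), and is absorbed by rescaling the time coordinate of the matrix model. With this rescaling all genera survive in one continuum limit, and the disparity reported in [4] does not arise.
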